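\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{{\cal L}}
\newcommand{\KK}{{\cal K}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}
{\large\bf The generalised scaling function: an exact flow in the coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the generalised scaling function $f(g,j)$ of planar ${\cal N}=4$ SYM is fixed, at any
coupling, by the solution of the BES equation alone. The reason is an exact flow equation: the
derivative in $g$ of the interaction between two holes is bilinear in the derivatives of their
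energies and momenta. It replaces the tower of infinite linear systems so far needed for the
coefficients $f_n(g)$ by differentiations and simple integrals. It also implies that two functions,
the cusp anomalous dimension and the mass gap $m(g)$, determine the whole of $f(g,j)$. At strong
coupling we obtain the first exponential correction to the $O(6)$ nonlinear sigma model in closed
form. The formula is exact in $j/m$, holds to all orders in $1/g$ and gives the next-to-leading term
of every $f_n(g)$.
\end{abstract}

\section{Introduction}

The twist operators of planar ${\cal N}=4$ SYM,
\be
\mbox{Tr}({\cal D}^s{\cal Z}^L)+\ldots\, ,
\ee
offer one of the few settings in which an anomalous dimension can be followed from gauge perturbation
theory to the string regime. Let $\lambda=8\pi^2g^2$ be the 't Hooft coupling, and send the spin $s$
and the twist $L$ to infinity with $j=L/\ln s$ fixed. The lowest anomalous dimension then behaves as
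\cite{BGK,FTT,AM,FRS}
\be
\gamma(g,s,L)=f(g,j)\ln s+\ldots\, ,\qquad f(g,j)=\sum_{n\geq0}f_n(g)\,j^n\, .\label{exp}
\ee
The term $f_0(g)$ is twice the cusp anomalous dimension and follows from the BES equation \cite{BES}.
An integral equation for $f(g,j)$ was found by Freyhult, Rej and Staudacher \cite{FRS}. Alday and
Maldacena \cite{AM} argued that at large $g$ the dependence on $j$ is that of the energy density of
the $O(6)$ nonlinear sigma model (NLSM), with an exponentially small mass gap $m(g)$. Basso and
Korchemsky \cite{BK} derived this from the Bethe Ansatz (see also \cite{FGR1,BF}).

Our starting point is the work of Fioravanti, Grinza and Rossi \cite{FGR}, who set up a recursion for
all the $f_n(g)$. Some of its ingredients come from the BES solution. The others, needed from $f_4$
onwards, are extracted from the complete solutions of further infinite linear systems, whose number
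grows with $n$. At strong coupling these authors matched $f_3,\ldots,f_8$ with the NLSM and estimated
numerically some of the exponentially small deviations from it.

Much has been learnt since. Basso \cite{Basso} found the energy $E(u)$ and the momentum $p(u)$ of a
hole at any coupling, and their expansion in hyperbolic functions of the rapidity $u$. The scattering
of two holes was studied in \cite{DZ,BR,FPR}. In particular, Basso and Rej \cite{BR} wrote its
amplitude as the $O(6)$ one times a CDD factor and gave the leading strong coupling term of this
factor. At finite coupling the amplitude still requires the BES kernel to be inverted on a
rapidity-dependent source. In another direction, the method of differential equations \cite{IIKS,TW}
was applied to the determinant of the BES kernel by Bajnok, Boldis and Korchemsky \cite{BBK}. This has
recently led to the complete transseries of $f_0(g)$ and $m(g)$ \cite{BBP,BP}, which are quantities
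defined at $j=0$.

Here we show that these two functions already contain all the dependence on $j$. The hole density
obeys an integral equation with forcing term $p'(u)$ and kernel $\partial_uD(u,v)$, where $D$ carries
the information of all the higher systems of \cite{FGR}. Our main result is
\be
\dot f_0\,\dot D(u,v)=\dot p(u)\dot E(v)-E'(u)p'(v)\, ,\label{main1}
\ee
where the dot is the derivative with respect to $\sqrt2g$. It holds for all $g>0$ and all real $u,v$.
Hence no linear system beyond the BES one has to be solved.

At strong coupling, let $m^2\ve(y)$, with $y=j/m$, be the NLSM prediction for $f-f_0+j$. From
(\ref{main1}) we shall derive
\be
f(g,j)-f_0+j=m^2\ve+m^4\Big[\tau\,\ve\,(\ve-y\ve')+\frac{\omega}{4}\,\ve'\,(3Q+yQ')\Big]
+O(g^\nu m^6)\, .\label{main2}
\ee
Here $Q=y+\ldots$ solves $y(\ve'Q')'=9\ve''Q$. The coefficients $\tau(g)$ and $\omega(g)$ follow from
$f_0$ and $m$ to all orders in $1/g$. Throughout, $\nu$ denotes a fixed exponent whose value is
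immaterial. To our knowledge (\ref{main1}), its consequences for the $f_n(g)$ and (\ref{main2}) are
new.

The plan is as follows. In section 2 we rewrite the equations of \cite{FGR}, which we take as the
definition of $f(g,j)$. In section 3 we derive the differential equations in the coupling, including
(\ref{main1}). In section 4 we obtain all the $f_n(g)$ and discuss the convergence of (\ref{exp}).
Section 5 treats the strong coupling regime, using published asymptotic expansions which are stated
there. Section 6 contains some conclusions, and Appendix A the estimates which justify our
manipulations.

\section{High spin equations for the holes}

We use the notations
\be
a=\sqrt2g\, ,\qquad\kappa=\frac\pi2\, ,\qquad\nn(t)=\frac1{e^t-1}\, ,\qquad
\sn(t)=\frac1{2\sinh\frac t2}\, .
\ee
A dot means $\partial/\partial a$, and integrals over $t$ run from $0$ to $+\infty$. The holes fill an
interval $[-c,c]$ with an even density $\rho(u)$, equal to $-\sigma(u)/(2\pi\ln s)$ in the notation of
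\cite{FGR}. We put $\hat\rho(t)=\int_{-c}^cdu\,\rho(u)\cos ut$, so that $\hat\rho(0)=j$.

Let $S_r^{(n)}(g)$ be the Neumann modes of \cite{FGR} and $S_r=\sum_nS_r^{(n)}j^n$. Let $\gamma_+(t)$
and $\gamma_-(t)$ be the sums of $S_rJ_r(at)$ over positive even and odd $r$, respectively. Adding the
equations of section 3 of \cite{FGR} with weights $j^n$ gives $f(g,j)=aS_1$ and
\begin{align}
S_r&=2a\,\delta_{r,1}+j\,[1+(-1)^r]-2r\int\frac{dt}tJ_r(at)
\Big\{\nn\,[\gamma_+-j-(-1)^r\gamma_-]+\sn\,\hat\rho\Big\}\, ,\label{sys}\\
\pi\rho(u)&=2-\int dt\,\cos ut\,\big[\sn\,(\gamma_++\gamma_--j)+\nn\,\hat\rho\big]\, ,
\qquad|u|\leq c\, .\label{rhoeq}
\end{align}

We collect the unknowns in the vector $\phi=(\phi_+,\phi_-)=(\gamma_+-j,\gamma_-)$ and define
\be
\II=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=\nn(t)\,(1-\II)\, ,\qquad
(P\xi)_\pm(t)=\int\frac{dt'}{t'}P_\pm(t,t')\,\xi_\pm(t')\, .
\ee
The kernels $P_+$ and $P_-$ are the sums of $2rJ_r(at)J_r(at')$ over positive even and odd $r$. Their
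derivatives in $a$ are telescopic sums, which gives the standard formul{\ae}
\be
P_+=tt'\int_0^adz\,zJ_1(zt)J_1(zt')\, ,\qquad P_-=tt'\int_0^adz\,zJ_0(zt)J_0(zt')\, .\label{lommel}
\ee
With $\one=(1,1)$, $\mathbf e=(1,0)$ and $\bb=(0,2aJ_1(at))$, the system (\ref{sys}) reads
\be
\phi+P(N\phi+\sn\hat\rho\,\one)=\bb-jJ_0(at)\,\mathbf e\, ,\qquad
f(g,j)=\ell(\phi)\equiv2\phi_-'(0)\, .\label{vec}
\ee

Two classes of continuous vector functions will occur. Those of class ${\cal P}$ are bounded by
$Ct(1+t)^\nu$. Those of class ${\cal E}$ are bounded and decay exponentially. The operator $N$ maps
${\cal P}$ to ${\cal E}$, and $P$ maps ${\cal E}$ to ${\cal P}$. Appendix A shows that
$R=(1+PN)^{-1}$ exists on ${\cal P}$ and is analytic in $a$ at every real $a$. The two classes are
paired by the absolutely convergent integral
\be
\langle\chi,\xi\rangle=\int\frac{dt}t\,(\chi_-\xi_--\chi_+\xi_+)\, ,
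\ee
for which both $P$ and $N$ are symmetric. From (\ref{lommel}) we have
$\ell(P\xi)=\langle\bb,\xi\rangle$.

We need a reciprocity relation, of the kind used in \cite{BK,FGR}. For $\ww,\mathbf d\in{\cal P}$ and
$\zeta\in{\cal E}$,
\be
\psi+P(N\psi+\zeta)=\mathbf d\quad\Longrightarrow\quad
\langle\ww,N\psi+\zeta\rangle=\langle R\ww,\zeta+N\mathbf d\rangle\, .\label{recip}
\ee
Indeed, with $\chi=R\ww$ and $\xi=N\psi+\zeta$, the left hand side is
$\langle\chi+PN\chi,\xi\rangle=\langle\chi,\xi\rangle+\langle N\chi,\mathbf d-\psi\rangle$, and the
terms containing $\psi$ cancel.

By linearity, $\phi=\phi^0+\int_{-c}^cdv\,\rho(v)\,\varphi^v$. Here $\phi^0=R\bb$ is the BES solution,
and the response $\varphi^v$ to the holes obeys
\be
\varphi^v+P\xi^v=-J_0(at)\,\mathbf e\, ,\qquad\xi^v=N\varphi^v+\sn\cos vt\;\one\, .\label{phiv}
\ee
The function $\psi^v=\varphi^v+J_0(at)\mathbf e$ is of class ${\cal P}$. It satisfies the hypothesis
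of (\ref{recip}) with $\mathbf d=0$ and $\zeta=\zeta^v\equiv[\sn\cos vt-\nn J_0(at)]\one$. Therefore
\be
\langle\ww,\xi^v\rangle=\langle R\ww,\zeta^v\rangle\, ,\label{recip2}
\ee
and in particular $\ell(\varphi^v)=-\langle\phi^0,\zeta^v\rangle$. Now define
\begin{align}
E(u)&=1+\ell(\varphi^u)=1+\int\frac{dt}t(\phi^0_+-\phi^0_-)\,[\sn\cos ut-\nn J_0(at)]\, ,\label{E}\\
p(u)&=2u-\int\frac{dt}t\,\sin ut\;\sn\,(\phi^0_++\phi^0_-)\, ,\label{p}\\
D(u,v)&=-\int\frac{dt}t\,\sin ut\,\big[\nn\cos vt+\sn\,(\varphi^v_++\varphi^v_-)\big]\, .\label{D}
\end{align}
The first two are the energy and the momentum of \cite{Basso}. With $K=\partial_uD$, equations
(\ref{rhoeq}) and (\ref{vec}) become
\be
\pi\rho(u)=p'(u)+\int_{-c}^cdv\,K(u,v)\rho(v)\, ,\qquad j=\int_{-c}^cdu\,\rho\, ,\qquad
f-f_0+j=\int_{-c}^cdu\,E\rho\, .\label{holes}
\ee
At this stage $D$ is the only ingredient which is not expressed through the BES solution.

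\section{On the dependence on the coupling constant}

Besides $\partial_a$ we use the operator $T=t\,\II$, which commutes with $N$. Both act on $P$ through
the same two vectors,
\be
\ww_0=(0,\,tJ_0(at))\, ,\qquad\ww_1=(tJ_1(at),\,0)\, .
\ee
Indeed, integrating $\partial_z[zJ_1(zt)J_0(zt')]$ we find from (\ref{lommel}) that
$tP_--t'P_+=att'J_1(at)J_0(at')$. Using also the same identity with $t\leftrightarrow t'$, we get
\be
\dot P\xi=a\big[\ww_0\langle\ww_0,\xi\rangle-\ww_1\langle\ww_1,\xi\rangle\big]\, ,\qquad
[T,P]\xi=a\big[\ww_1\langle\ww_0,\xi\rangle-\ww_0\langle\ww_1,\xi\rangle\big]\, .\label{rank}
\ee
The recurrences of the Bessel functions give
\be
\dot\bb=2a\ww_0\, ,\qquad T\bb=2a\ww_1\, ,\qquad\dot\ww_0=T\ww_1\, ,\qquad
\dot\ww_1=T\ww_0-\ww_1/a\, .\label{bess}
\ee
Finite rank identities such as (\ref{rank}) are the basis of the method of \cite{IIKS,TW,BBK}, whose
unknowns are, up to normalisation, the functions $\chi_i=R\ww_i$. The step we add is to eliminate the
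$\chi_i$ in favour of $\phi^0$, and then of $E$ and $p$.

\subsection{The BES solution}

Apply $\partial_a$ and $T$ to $\phi^0+PN\phi^0=\bb$. By (\ref{rank}) and (\ref{bess}),
\be
\dot\phi^0=a(A_0\chi_0-A_1\chi_1)\, ,\qquad T\phi^0=a(A_0\chi_1-A_1\chi_0)\, ,\label{first}
\ee
where $A_0=2-\langle\ww_0,N\phi^0\rangle$ and $A_1=-\langle\ww_1,N\phi^0\rangle$. Relation
(\ref{recip}) gives $\langle\bb,N\chi_i\rangle=\langle\phi^0,N\ww_i\rangle$. Since $\ell(\ww_0)=2$ and
$\ell(\ww_1)=0$, we obtain
\be
\ell(\chi_i)=A_i\, ,\qquad\dot f_0=\ell(\dot\phi^0)=a(A_0^2-A_1^2)\, .\label{fdot}
\ee
Hence (\ref{first}) can be solved for $\chi_0$ and $\chi_1$ whenever $\dot f_0\neq0$. The function
$\dot f_0=4a+\ldots$ is analytic, so its positive zeros, if any, are isolated. Equations containing
$1/\dot f_0$ are meant away from them.

Next, multiply the two equations (\ref{first}) by $1+PN$. Apply $\partial_a$ to the first and $T$ to
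the second, and subtract. By (\ref{rank}) and (\ref{bess}), $(1+PN)(\ddot\phi^0-T^2\phi^0)$ is a
combination of $\ww_0$ and $\ww_1$. Thus $\ddot\phi^0-T^2\phi^0$ is a combination of $\chi_0$ and
$\chi_1$, and so of $\dot\phi^0$ and $T\phi^0$:
\be
\LL\phi^0=(T^2+VT)\,\phi^0\, ,\qquad\LL\equiv\partial_a^2-U\partial_a\, ,\label{ode}
\ee
with $U$ and $V$ independent of $t$. This is a form of the differential equation of \cite{BBK} adapted
to the BES solution. To identify its coefficients we use $\phi^0_-=\frac12f_0t+O(t^3)$ and
$\phi^0_+=\frac18a^2S_2^{(0)}t^2+O(t^4)$. The orders $t$ and $t^2$ of (\ref{ode}) give
\be
U=\frac{\ddot f_0}{\dot f_0}\, ,\qquad V=\frac{\LL\big(a^2S_2^{(0)}\big)}{4f_0}\, .\label{UV}
\ee

\subsection{On the energy and the momentum of a hole}

Since $E$ is even and $p$ is odd, both are contained in $F(u)=E(u)+p(u)$. Its derivative is
\be
F'(u)=2-\int dt\,\sn\,\big[(\phi^0_++\phi^0_-)\cos ut+(\phi^0_+-\phi^0_-)\sin ut\big]\, .
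\ee
Replacing $\phi^0$ by $T\phi^0$ in this integral amounts to applying $-\partial_u$ to it. Therefore
(\ref{ode}) shows that $\LL F-F''+VF'$ does not depend on $u$.

To prove that it vanishes we use the hyperbolic expansion of \cite{Basso}. We rederive it, following
the technique of \cite{BKK,BK}, in a form suited to estimates. Put $Y=(1+N)\phi^0$ and
\be
W(w)=\int\frac{dt}t\big[Y_-\sin wt+Y_+(1-\cos wt)\big]-2w\, .\label{W}
\ee
By the orthogonality of the Bessel functions, the BES equation says that
$\int\frac{dt}tJ_r(at)Y_\pm=a\delta_{r,1}$ for $r\geq1$, with $\pm=(-1)^r$. So all the non-constant
Fourier modes of $W(a\sin\alpha)$ vanish. As $W(0)=0$,
\be
W(w)=0\, ,\qquad|w|\leq a\, .\label{gap}
\ee
The constant mode then gives $\int\frac{dt}t[1-J_0(at)]Y_+=0$, while orthogonality gives
$\int\frac{dt}tJ_0(at)\phi^0_+=0$. Together they allow us to replace $\nn J_0(at)(\phi^0_+-\phi^0_-)$
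by $Y_+$ in (\ref{E}). Inverting the matrix $1+N$, we also have
\be
\sn(\phi^0_++\phi^0_-)=\frac{Y_+\sinh\frac t2+Y_-\cosh\frac t2}{\cosh t}\, ,\qquad
\sn(\phi^0_+-\phi^0_-)=\frac{Y_+\cosh\frac t2-Y_-\sinh\frac t2}{\cosh t}\, .\label{inv}
\ee
The hyperbolic factors are Fourier transforms,
\be
\frac{\cosh\frac t2+i\sinh\frac t2}{\cosh t}=\int_{-\infty}^{+\infty}dw\,h(w)e^{iwt}\, ,\qquad
h(w)=\frac{e^{\kappa w}}{\sqrt2\cosh2\kappa w}\, ,\label{h}
\ee
and in particular $\int h=1$ and $\int wh=\frac12$. Inserting (\ref{inv}) and (\ref{h}) in (\ref{E})
and (\ref{p}), we get
\be
F(u)=1+2u-\int_{-\infty}^{+\infty}dw\,h(w)\big[W(w+u)+2(w+u)\big]
=-\int_{|w|\geq a}dw\,h(w-u)W(w)\, .
\ee
For $|u|<a$ we may expand $h(w-u)$ in a geometric series on each half-line. The result is
\be
F(u)=\sum_rm_re^{r\kappa u}\, ,\qquad
m_r=-\sqrt2\,(-1)^k\int_{rw>0}dw\,W(w)e^{-r\kappa w}\, ,\label{mr}
\ee
where $r=4k+1$ or $r=-4k-3$, with $k\geq0$. From now on $r$ and $r'$ run over these values
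$1,-3,5,-7,\ldots$. Appendix A proves that, for any $\delta>0$ and $l\geq0$,
\be
|\partial_a^lm_r|\leq C\,[\,|r|(1+a)]^\nu\,e^{-|r|\kappa(a-\delta)}\, ,\qquad a>\delta\, ,
\label{bound}
\ee
with $C$ and $\nu$ independent of $r$ and $a$. In particular $1+f_1=E(0)=m_1+O(a^\nu e^{-3\kappa a})$,
which identifies $m\equiv m_1$ as the mass gap.

By (\ref{bound}), the series (\ref{mr}) can be differentiated term by term in the strip
$|\mbox{Re}\,u|<a$. Each term changes sign under $u\to u+2i$, and the only constant with this property
is zero. We conclude that
\be
\LL F=F''-VF'\, ,\qquad\LL m_r=r\kappa\,(r\kappa-V)\,m_r\, .\label{Fode}
\ee

\subsection{On the interaction between two holes}

We now differentiate (\ref{phiv}) with respect to $a$. The derivative of its right hand side is
$\ww_1$. Using (\ref{rank}) and (\ref{recip2}), we find
\be
\dot\varphi^v=a(B_0\chi_0-B_1\chi_1)\, ,\qquad B_0=-\langle\chi_0,\zeta^v\rangle\, ,\qquad
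B_1=-\frac1a-\langle\chi_1,\zeta^v\rangle\, .\label{B}
\ee
Two combinations of $B_0$ and $B_1$ are one-hole quantities. Applying $\ell$ to (\ref{B}) and using
(\ref{fdot}) gives the first,
\be
a(A_0B_0-A_1B_1)=\dot E(v)\, .\label{B1}
\ee
For the second we use (\ref{first}) and the explicit form
$A_0=2-\int dt\,\nn J_0(at)(\phi^0_++\phi^0_-)$:
\begin{align}
a(A_1B_0-A_0B_1)&=A_0+\langle T\phi^0,\zeta^v\rangle\nonumber\\
&=A_0-\int dt\,(\phi^0_++\phi^0_-)[\sn\cos vt-\nn J_0(at)]=p'(v)\, .\label{B2}
\end{align}
Multiplying out (\ref{first}), (\ref{B1}) and (\ref{B2}), we obtain
\be
\dot E(v)\,\dot\phi^0+p'(v)\,T\phi^0=a^2(A_0^2-A_1^2)(B_0\chi_0-B_1\chi_1)
=\dot f_0\,\dot\varphi^v\, .\label{flowphi}
\ee
It remains to apply the functional $\chi\mapsto-\int\frac{dt}t\sin ut\;\sn\,(\chi_++\chi_-)$. By
(\ref{E})--(\ref{D}), it sends $\dot\varphi^v$, $\dot\phi^0$ and $T\phi^0$ to $\dot D(u,v)$,
$\dot p(u)$ and $-E'(u)$, respectively. This proves (\ref{main1}).

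At $a=0$ we have $\varphi^v=-\mathbf e$. Integrating from there, we reach the central formula of this
paper:
\be
\boxed{\;D(u,v)=\int\frac{dt}t\sin ut\,(\sn-\nn\cos vt)
+\int_0^ada'\;\frac{\dot p(u)\dot E(v)-E'(u)p'(v)}{\dot f_0}\;}\label{flow}
\ee
The last integrand is evaluated at $a'$. It equals the analytic function $\dot D$, so the zeros of
$\dot f_0$ are removable singularities. No restriction has been put on the real rapidities $u$ and
$v$. Hence (\ref{flow}) expresses the problem (\ref{holes}) through the BES solution for any $c$, and
not only at small $j$.

\section{Systematics at any coupling}

The expansion in $j$ involves the Taylor coefficients $F_k=\partial_u^kF(0)$ and
$D_{k,l}=\partial_u^k\partial_v^lD(0,0)$, the latter with $k$ odd and $l$ even. Equation (\ref{Fode})
generates all the $F_k$ by differentiation:
\be
F_0=1+f_1\, ,\qquad F_1=-\tfrac12\sigma^{(0);(0)}\, ,\qquad F_{k+2}=\LL F_k+VF_{k+1}\, .\label{Fk}
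\ee
Here $\sigma^{(0);(0)}$ is the BES density at the origin, in the notation of \cite{FGR}. Equation
(\ref{flow}) gives each $D_{k,l}$ by one integration:
\be
D_{k,l}=D_{k,l}\big|_{a=0}+\int_0^ada'\;\frac{\dot F_k\dot F_l-F_{k+1}F_{l+1}}{\dot f_0}\, .
\label{Dkl}
\ee
The initial values are $D_{1,0}|_{a=0}=2\ln2$ and, for $k+l\geq3$,
\be
D_{k,l}\big|_{a=0}=(-1)^{\frac{k+l-1}2}(k+l-1)!\,\zeta(k+l)\,\big[(2^k-1)\delta_{l,0}-1\big]\, .
\ee

The recursion in $n$ can be removed as well. Iterating (\ref{holes}), and writing $e=f-f_0+j$, we have
\be
\begin{pmatrix}j(c)\\e(c)\end{pmatrix}=\sum_{i\geq0}\frac1{\pi^{i+1}}\int_{[-c,c]^{i+1}}
du_0\cdots du_i\begin{pmatrix}1\\E(u_0)\end{pmatrix}K(u_0,u_1)\cdots K(u_{i-1},u_i)\,p'(u_i)\, .
\ee
The functions $E$, $p$ and $K$ are jointly analytic in $a$ and in the rapidities (Appendix A). After
rescaling the rapidities by $c$, the series therefore converges uniformly for small complex $c$.
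Moreover $j(c)=2F_1c/\pi+O(c^2)$. If $F_1\neq0$, Lagrange inversion gives
\be
f_n(g)+\delta_{n,1}=\frac1{n!}\,\frac{d^{n-1}}{dc^{n-1}}
\left[\frac{de}{dc}\Big(\frac c{j(c)}\Big)^n\right]_{c=0}\, ,\qquad n\geq1\, .\label{fn}
\ee
The condition $F_1\neq0$ is the same one under which the coefficients of \cite{FGR} are defined.
Whenever it holds, the inverse function theorem shows that (\ref{exp}) has a non-zero radius of
convergence. At $g=0$ we have $F_1=2$, and all our functions are even in $a$. So $f$ is jointly
analytic in $(g^2,j)$ around the origin, as conjectured in \cite{FRS}.

The right hand side of (\ref{fn}) is a polynomial in the $F_k$, the $D_{k,l}$ and $1/F_1$. The first
cases are $f_2=0$ and
\be
f_3=\frac{\pi^2F_2}{24F_1^2}\, ,\qquad f_4=-\frac{\pi^2F_2D_{1,0}}{12F_1^3}\, ,\qquad
f_5=\frac{\pi^2F_2D_{1,0}^2}{8F_1^4}+\frac{\pi^4F_4}{1920F_1^4}-\frac{\pi^4F_2F_3}{480F_1^5}\, .
\label{f345}
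\ee
These agree with the expressions of \cite{FGR}, but their ingredients are now given by (\ref{Fk}) and
(\ref{Dkl}).

As a test, at weak coupling the iteration of (\ref{sys}) yields
\be
f_0=2a^2-\tfrac{\pi^2}6a^4+\ldots,\quad
f_1=-2a^2\ln2+\big(\tfrac{\pi^2}6\ln2+\zeta(3)\big)a^4+\ldots,\quad
S_2^{(0)}=\zeta(3)a^4+\ldots\, .
\ee
Hence $U=1/a-\pi^2a/3+\ldots$ and $V=3\zeta(3)a^2+\ldots$. In (\ref{Fk}) the terms with $\ln2$ cancel,
leaving $F_2=(8+6)\zeta(3)a^2+\ldots$. This matches the direct evaluation
$F_2\simeq a^2\int dt\,t^2\sn=14\zeta(3)a^2$.

To sum up, every $f_n(g)$ follows from four BES quantities, $f_0$, $f_1$, $\sigma^{(0);(0)}$ and
$S_2^{(0)}$, by finitely many differentiations and simple integrals.

\subsection{Reducing the data to the cusp anomalous dimension and the mass gap}

The case $r=1$ of (\ref{Fode}) can be read as a formula for $V$:
\be
U=\frac{\ddot f_0}{\dot f_0}\, ,\qquad V=\kappa-\frac{\ddot m-U\dot m}{\kappa\,m}\, .\label{Vm}
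\ee
It applies wherever $m\neq0$, in particular at large $g$. This fixes $V$ everywhere, since by
(\ref{UV}) it is meromorphic along the real axis. At $a=0$ equation (\ref{ode}) has a regular singular
point with exponents $0$ and $2$. So $\phi^0$ is its only solution which behaves as
$(0,a^2t)+O(a^4)$, and it extends analytically to all $a>0$. Then (\ref{E}), (\ref{p}) and
(\ref{flow}) give all the ingredients of (\ref{holes}). Therefore \emph{the two functions $f_0(g)$ and
$m(g)$ determine $f(g,j)$}. The next section makes this explicit at large $g$.

\section{Strong coupling beyond the $O(6)$ model}

We use the shifted coupling $x=\kappa a-\frac34\ln2$ of \cite{BKK}, and denote Catalan's constant by
$G$. We take three results from the literature. The functions $f_0$ \cite{BKK} and $m$
\cite{BK,BBBKP,BK2} have asymptotic expansions to all orders in $1/x$, which begin as
\be
f_0=\frac{4x}\pi\Big[1-\frac G{16x^2}+O(x^{-3})\Big],\qquad
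m=\frac{x^{1/4}e^{-x}}{\Gamma(\frac54)}\Big[1+\frac3{32x}+\frac{16G-63}{2048x^2}+O(x^{-3})\Big].
\label{input}
\ee
The third is the leading behaviour of $m_{-3}$, which is $-m_3$ in Appendix D.3 of \cite{Basso}:
\be
m_{-3}\simeq-\frac{\Gamma(\frac54)}{3\pi}\,(12x)^{-1/4}e^{-3x}\, .\label{input2}
\ee
The expansions (\ref{input}) may be differentiated (Appendix A). Thus $\dot f_0\to2$, and we restrict
ourselves to a half-line $a\geq a_*$ on which $\dot f_0\geq1$.

We first integrate the flow from infinite coupling. Define $W^v$ as in (\ref{W}), with
$Y^v=\varphi^v+\xi^v$ in place of $Y$ and without the term $-2w$. The argument leading to (\ref{gap})
shows that $W^v$ vanishes on $[-a,a]$. The first relation (\ref{inv}) holds for $\varphi^v$ and $Y^v$,
with the additional term $-(1+\nn)\cos vt/\cosh t$ on the right. Inserting it in (\ref{D}), we get
\be
D(u,v)=D_6(u,v)-\frac12\int_{|w|\geq a}dw\,[h(w-u)-h(w+u)]\,W^v(w)\, ,\label{DW}
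\ee
where
\be
D_6(u,v)=\int\frac{dt}t\,\hat k(t)\sin ut\cos vt\, ,\qquad\hat k(t)=\frac{e^t+1}{e^{2t}+1}\, ,
\ee
produces the $O(6)$ kernel, as in \cite{BK}. Since $|W^v(w)|\leq Ca^\nu(1+|w|)$ (Appendix A), the last
term of (\ref{DW}) tends to zero as $a\to\infty$. From (\ref{main1}) and (\ref{mr}) we obtain, for
$|u|,|v|<a$,
\be
D=D_6+\sum_{r,r'}C_{rr'}\sinh r\kappa u\,\cosh r'\kappa v\, ,\qquad
C_{rr'}=\int_a^\infty da'\;\frac{\kappa^2rr'm_rm_{r'}-\dot m_r\dot m_{r'}}{\dot f_0}\, .\label{C}
\ee
By (\ref{bound}), $|C_{rr'}|\leq C(|rr'|a)^\nu e^{-(|r|+|r'|)\kappa(a-\delta)}$, so the series
converges absolutely. Off the diagonal the integral can be performed:
\be
C_{rr'}=\frac{r'\,\dot m_r\,m_{r'}-r\,m_r\,\dot m_{r'}}{(r'-r)\,\dot f_0}\, ,\qquad r\neq r'\, .
\ee
Indeed, both sides vanish at infinity and, by (\ref{Fode}), have the same derivative. These
formul{\ae} give exactly all the coefficients of the CDD correction to the kernel.

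\subsection{Mapping the corrections to the $O(6)$ energy density}

Put $\theta=\kappa u$, $B=\kappa c$ and
$\KK(\theta)=\frac1\pi\int dt\,\hat k(\kappa t)\cos\theta t$. We write $\KK$ also for the convolution
on $[-B,B]$. Its norm on $L^2$ is less than one, because it is compact and $0<\hat k<1$ for $t>0$. Its
kernel is positive: $\hat k$ is the sum of $1/(2\cosh t)$, whose cosine transform is positive, and of
the convex decreasing function $1/(e^{2t}+1)$. Hence the functions $\varrho_k$ defined by
\be
(1-\KK)\varrho_k=\frac{\cosh k\theta}\pi\, ,\qquad
O_{kl}=\int_{-B}^Bd\theta\,\varrho_k\cosh l\theta=O_{lk}\, ,
\ee
exist and are positive. Let $\varsigma_k$ and $\tilde O_{kl}$ be their analogues with $\sinh$ in place
of $\cosh$. In the NLSM the density is $\eta=O_{01}$ and the energy density is $\ve=O_{11}$, in the
normalisation of (\ref{main2}).

All the $O_{kl}$ are determined by the single function $\ve(\eta)$. This follows from identities of
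\cite{Ris,BBV}, whose short derivation we include. Differentiating the equation for $\varrho_k$ gives
\begin{align}
(1-\KK)\partial_B\varrho_k&=\varrho_k(B)\,[\KK(\theta-B)+\KK(\theta+B)]\, ,\nonumber\\
(1-\KK)\partial_\theta\varrho_k&=\frac k\pi\sinh k\theta
-\varrho_k(B)\,[\KK(\theta-B)-\KK(\theta+B)]\, .
\end{align}
Integrating the first line against $\pi\varrho_l$ and the second against $\pi\varsigma_l$, we find
\be
\frac{dO_{kl}}{dB}=2\pi\varrho_k(B)\varrho_l(B)\, ,\qquad
k\tilde O_{kl}+lO_{kl}=2\pi\varrho_k(B)\varsigma_l(B)\, .\label{Oid}
\ee
So $\eta$ increases with $B$, from $0$ to $\infty$, and can be used as the variable. Set
$Q_k(\eta)=O_{0k}$. The first identity gives $\ve'=\varrho_1(B)/\varrho_0(B)$ and
$Q_k'=\varrho_k(B)/\varrho_1(B)$. The second, at $k=0$, gives $2\pi\varrho_0(B)\varsigma_l(B)=lQ_l$.
Eliminating the symmetric quantity $\tilde O_{kl}$, we arrive at
\be
O_{kl}=\int_0^\eta d\eta\;\ve'Q_k'Q_l'\, ,\qquad
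(k^2-l^2)\,O_{kl}=\ve'\,(k^2Q_kQ_l'-l^2Q_lQ_k')\, .\label{Okl}
\ee
Now take $l=1$, for which $Q_1=\eta$. Differentiating the second relation and comparing with the first
gives
\be
\eta\,(\ve'Q_k')'=k^2\ve''Q_k\, ,\qquad Q_k(0)=0\, ,\quad Q_k'(0)=1\, .\label{Q}
\ee
This equation is regular at the origin, because $\ve=\eta+O(\eta^3)$.

We return to the gauge theory, with $c<a$. Define the moments
$M_r=\int_{-c}^cdu\,\rho\cosh r\kappa u$. By (\ref{mr}) and (\ref{C}), equation (\ref{holes}) is
equivalent to $\rho(u)=\kappa\sum_rrz_r\varrho_r(\kappa u)$, where
\be
z_r=m_r+\sum_{r'}C_{rr'}M_{r'}\, ,\qquad M_r=\sum_{r'}O_{rr'}\,r'z_{r'}\, .\label{z}
\ee
Consequently,
\be
j=\sum_rrz_rQ_r(\eta)\, ,\qquad f-f_0+j=\sum_rm_rM_r\, .\label{param}
\ee
This parametric representation is exact. The coupling enters only through $m_r$ and $C_{rr'}$, which
are fixed by $f_0$ and $m$. The density enters only through $Q_r$ and $O_{rr'}$, which are fixed by
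$\ve(\eta)$. At any given order in $e^{-2\kappa a}$ only finitely many $r$ contribute.

\subsection{The next-to-leading correction}

Define
\be
\tau(g)=\frac{C_{11}}{m^2}=\frac1{m^2}\int_a^\infty da'\;\frac{\kappa^2m^2-\dot m^2}{\dot f_0}\, ,
\qquad\omega(g)=\frac{m_{-3}}{m^3}\, .\label{tauom}
\ee
Let $B$ range over a bounded interval, on which $(1-\KK)^{-1}$ is uniformly bounded. The correction
(\ref{C}) to the kernel has norm $O(a^\nu m^2)$, so for large $a$ the iteration of (\ref{z})
converges. By (\ref{bound}), all the $m_r$ with $|r|\geq5$ and all the $C_{rr'}$ other than $C_{11}$
contribute at relative order $a^\nu m^4$. The same is true of the second iteration. Hence
(\ref{param}) gives
\begin{align}
\frac jm&=\eta+m^2\big[\tau\,\eta\,\ve-3\omega\,Q_3\big]+O(a^\nu m^4)\, ,\nonumber\\
\frac{f-f_0+j}{m^2}&=\ve+m^2\big[\tau\,\ve^2-2\omega\,O_{13}\big]+O(a^\nu m^4)\, .\label{nlo}
\end{align}
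The derivatives in $B$ obey the same estimates, so the first line can be inverted for $\eta$. By
(\ref{Okl}), $8O_{13}=\ve'(9Q_3-\eta Q_3')$. We end up with
\be
\boxed{\;\frac{f(g,j)-f_0+j}{m^2}=\ve+\tau m^2\,\ve\,(\ve-y\ve')
+\frac{\omega m^2}4\,\ve'\,(3Q_3+yQ_3')+O(g^\nu m^4)\;}\label{result}
\ee
The functions on the right are evaluated at $y=j/m$, and the remainder is uniform for bounded
$y\geq0$. This is (\ref{main2}). The first correction is proportional to energy density times
pressure, the form characteristic of a $T\bar T$ deformation \cite{TT}. The second comes from the term
of the dispersion relation which breaks Lorentz invariance \cite{Basso,ZZ}.

We now expand the two coefficients. From (\ref{input}),
\be
\mu\equiv-\frac{d\ln m}{dx}=1-\frac1{4x}+\frac3{32x^2}+\frac{2G-9}{128x^3}+O(x^{-4})\, ,
\ee
and (\ref{Vm}) gives
\be
\frac U\kappa=-\frac G{8x^3}+O(x^{-4})\, ,\qquad
\frac V\kappa=\frac1{2x}+\frac{3G}{32x^3}+O(x^{-4})\, .
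\ee
By (\ref{bound}), $m_r$ is a decaying solution of the second equation (\ref{Fode}). Such a solution is
unique up to a factor and is asymptotic to its formal series. This series begins as
$x^{1/4}e^{-rx}(1+\frac3{32rx})$ for $r>0$, and as $x^{-1/4}e^{-|r|x}(1-\frac5{32|r|x})$ for $r<0$.
Both agree with the direct computation of \cite{Basso}, and the differential equation supplies all the
further orders. For $r=-3$ we get
\be
-\frac{d\ln|m_{-3}|}{dx}=3+\frac1{4x}-\frac5{96x^2}
+\Big(\frac{25}{1152}+\frac{7G}{64}\Big)\frac1{x^3}+O(x^{-4})\, .
\ee
Similarly, (\ref{tauom}) implies $d\tau/dx-2\mu\tau=\kappa(\mu^2-1)/\dot f_0$. Solving in powers of
$1/x$, and normalising $m_{-3}$ by (\ref{input2}), we obtain
\begin{align}
\tau&=\frac\pi{16x}\Big[1-\frac3{4x}+\frac{27-4G}{32x^2}+O(x^{-3})\Big]\, ,\label{tau}\\
\omega&=-\frac{\Gamma(\frac54)^4}{3\cdot12^{1/4}\,\pi x}
\Big[1-\frac1{3x}+\frac{11+2G}{64x^2}+O(x^{-3})\Big]\, .\label{omega}
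\end{align}
Each further order of (\ref{input}) gives one more order here. The first term of $\tau$ is the leading
CDD effect, considered in \cite{BR}, and the first two terms of $\omega$ are implied by \cite{Basso}.
We claim no novelty for those three terms.

\subsection{All the $f_n(g)$, with examples}

The derivation of (\ref{result}) also works for complex $B$ in a small fixed disc. Indeed, $\KK$ is
analytic near the origin, and after rescaling $\theta$ by $B$ its norm is $O(|B|)$. Since
$\eta=2B/\pi+O(B^2)$, Rouch\'e's theorem inverts the first line of (\ref{nlo}) on a disc
$|y|\leq y_0$, the same for all large $g$. So the series (\ref{exp}) converges for $|j|<y_0m$, and
Cauchy's inequalities apply to the remainder in (\ref{result}).

Write $\ve=\sum\ve_ny^n$, where $\ve_1=1$, $\ve_2=0$ and the $\ve_n$ are the NLSM coefficients
\cite{BF,FGR}. Write also $Q_3=\sum q_ny^n$. Then (\ref{Q}) gives $q_1=1$ and
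\be
n(n-1)\,q_n=\sum_{i=3}^ni\,\big[9(i-1)-(n-1)(n+1-i)\big]\,\ve_i\,q_{n+1-i}\, .
\ee
For every $n\geq1$ we obtain
\be
f_n(g)+\delta_{n,1}=m^{2-n}\Big[\ve_n+m^2(\tau\,b_n+\omega\,d_n)+O(g^\nu m^4y_0^{-n})\Big]\, ,
\label{alln}
\ee
with a constant in the remainder which does not depend on $n$, and with
\be
b_n=-\sum_{i+l=n}(l-1)\,\ve_i\ve_l\, ,\qquad d_n=\frac14\sum_{i+l=n+1}i\,(l+3)\,\ve_i\,q_l\, .
\ee
For instance, put ${\cal S}_1=\frac12+\frac{\ln2}\pi$. Up to terms $O(g^\nu m^4)$ inside the square
brackets,
\begin{align}
f_3&=\frac{\pi^2}{24m}\big[1+15\,\omega m^2\big]\, ,\qquad
f_4=-\frac{\pi^2}{12m^2}\big[{\cal S}_1+\tau m^2+18{\cal S}_1\,\omega m^2\big]\, ,\nonumber\\
f_5&=\frac{\pi^2}{8m^3}\Big[{\cal S}_1^2-\frac{\pi^2}{80}+2{\cal S}_1\,\tau m^2
+\Big(21{\cal S}_1^2+\frac{7\pi^2}{16}\Big)\omega m^2\Big]\, ,\\
f_6&=\frac1{m^4}\Big[\ve_6-(4\ve_5+2\ve_3^2)\,\tau m^2
+\Big(24\ve_6+\frac{576}5\ve_3\ve_4\Big)\omega m^2\Big]\, .\nonumber
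\end{align}
The first three also follow by inserting $F_k\simeq\kappa^k[m+(-3)^km_{-3}]$ and
$D_{1,0}\simeq\kappa({\cal S}_1+\tau m^2)$ in (\ref{f345}).

These results explain two numerical observations of \cite{FGR}. First, for $n\geq3$ and $\ve_n\neq0$,
the `masses' introduced there are
\be
\Big(\frac{\ve_n}{f_n}\Big)^{\frac1{n-2}}
=m-\frac{\tau\,b_n+\omega\,d_n}{(n-2)\,\ve_n}\,m^3+O(g^\nu m^5)\, .
\ee
By (\ref{tau}) and (\ref{omega}), the correction is $g^{-1/4}e^{-3\pi g/\sqrt2}$ times an explicit
series in $1/g$. The exponent $-1/4$, suggested by the fits of \cite{FGR}, thus applies to all $n$.
Second, the density of order $j$ is $\sigma^{(1)}(u)=-2K(u,0)$. By (\ref{C}) it differs from its limit
by $-\pi\tau m^2\cosh\kappa u+O(g^\nu m^4)$. This gives the rate $e^{-2\pi g/\sqrt2}$ seen in
\cite{FGR}, together with its coefficient.

We close with a heuristic check, which lies outside the range where we control the remainder. At large
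$B$ the Wiener--Hopf method \cite{HN} gives, for $k>0$,
\be
2\pi\varrho_k(B)\simeq2\pi\varsigma_k(B)\simeq e^{k(B+\beta)}H_k\, ,\qquad
H_k=2\,k^{\frac k4-\frac12}\,\frac{\Gamma(1+\frac k4)}{\Gamma(\frac{1+k}2)}\, ,
\ee
with a constant $\beta$ which will cancel. If $\ve\simeq\Lambda y^2$ with slowly varying $\Lambda$, the
relations below (\ref{Oid}) give $Q_3\simeq4\pi\Lambda y^3H_3/(3H_1^3)$. At leading order in $1/g$,
each of the two corrections in (\ref{main2}) then equals $-\Lambda^2j^4/(8a)$. With the classical
value $\Lambda=1/(4a)$ their sum is $-j^4/(64a^3)$. This is the quartic term of the classical string
energy $f+j=\sqrt{4a^2+j^2}$ \cite{BGK,FTT}.

\section{Summary and outlook}

The interaction between holes obeys the exact flow equation (\ref{main1}), which involves only the
cusp anomalous dimension and the one-hole dispersion relation. Together with (\ref{Fode}), it replaces
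the higher linear systems of \cite{FGR} by the explicit formul{\ae} (\ref{Fk}), (\ref{Dkl}) and
(\ref{fn}). It also shows that $f_0(g)$ and $m(g)$ determine $f(g,j)$. At strong coupling it yields
the exact representation (\ref{z}), (\ref{param}). From this we derived the next-to-leading correction
(\ref{result}) at fixed $j/m$ and the correction (\ref{alln}) to every $f_n(g)$. The strong coupling
results rely on the published expansions (\ref{input}) and (\ref{input2}).

Some questions remain. We have not proved that $F_1\neq0$ at all intermediate couplings, which is
needed there for the expansion in $j$, though not for the flow equation. Nor is our remainder in
(\ref{result}) uniform as $j/m\to\infty$. Since (\ref{flow}) holds for all real rapidities, it should
be a suitable starting point for that regime. Finally, the transseries of $f_0$ and $m$ \cite{BBP} and
those of the $O(6)$ model \cite{BBV} are known. Inserting them in (\ref{param}) should give the
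transseries of $f(g,j)$ itself.

\appendix
\section{Estimates on the solutions}

\paragraph{The resolvent.}
We use a quantitative version of the positivity argument of \cite{BK2}. Let $X$ be the Hilbert space
of vector functions which are square integrable with the measure $\nn(t)dt/t$. It contains ${\cal P}$.
By (\ref{lommel}), $|P_\pm(t,t')|\leq a^2tt'/2$, and $P\nn$ is a non-negative Hilbert--Schmidt
operator on $X$. Since $\II^2=-1$,
\be
1+PN=\Big[\tfrac12(1+\II)+P\nn\Big](1-\II)\, .
\ee
The matrix $\II$ is antisymmetric, so the symmetric part of the square bracket is at least $\frac12$.
By the Lax--Milgram lemma the bracket has an inverse of norm at most $2$. Hence
\be
\|R\|_X\leq\sqrt2\qquad\mbox{for all real }a\, .\label{R}
\ee
The Cauchy--Schwarz inequality gives $|PN\chi(t)|\leq Ca^2t\,\|\chi\|_X$. As $R\ww=\ww-PNR\ww$, the
operator $R$ preserves ${\cal P}$.

The operator $P\nn$ is even in $a$, and analytic in Hilbert--Schmidt norm for
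$|\mbox{Im}\,a|<\frac12$. So $R$ is analytic near every real $a$. There $\phi^0$ and $\psi^v$ are
bounded by $Cte^{|{\rm Im}\,a|t}$, for $v$ near any real value. Consequently the integrals
(\ref{E})--(\ref{D}) are jointly analytic near all real $(a,u,v)$.

For real $a$, the $l$-th derivative of $P_\pm$ in $a$ is bounded by $C(1+a)^2tt'(1+t+t')^l$. Using
$\dot R=-R\dot PNR$ and (\ref{R}) repeatedly, we get
\be
|\partial_a^l\phi^0(t)|+|\partial_a^l\psi^v(t)|\leq C(1+a)^\nu\,t\,(1+t)^l\, ,\label{poly}
\ee
uniformly for bounded real $v$. In the same way, all the derivatives of $f_0$ are polynomially
bounded.

\paragraph{Decay in $t$.}
For $z>0$ and integer $k\geq0$, Landau's inequality \cite{Landau} gives $|J_k(z)|\leq z^{-1/3}$. From
$\sum_{k\in\mathbb Z}(1+k^2)J_k(z)^2=1+z^2/2$ and $2kJ_k=z(J_{k-1}+J_{k+1})$ we also get
$\sum_{k\geq1}2k|J_k(z)|\leq Cz(1+z)$. The Bessel series of $P_\pm$ therefore implies
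\be
|P\xi(t)|\leq C\,(at)^{-1/3}\,a\int dt'\,(1+at')\,|\xi(t')|\, .
\ee
So $Y$ and $Y^v$ are bounded near $t=0$ and are $O(t^{-1/3})$ at infinity. For $a\geq1$ the constants
grow at most polynomially, by (\ref{poly}). The integrals defining $W$ and $W^v$ thus converge
absolutely and are bounded by $Ca^\nu(1+|w|)$. This also justifies the exchanges of sums and integrals
in subsection 3.2 and in (\ref{DW}).

\paragraph{The coefficients $m_r$.}
Take $r>0$; the other case is symmetric. Fix $a_0>\delta$. Choose a smooth function $\Theta(w)$ of
fixed shape, equal to $0$ for $w\leq a_0-\delta$ and to $1$ for $w\geq a_0-\delta/2$. Put
$\vartheta(w)=-\Theta(w)e^{-r\kappa w}/(r\kappa)$. By (\ref{gap}), for $a$ near $a_0$ the integral in
(\ref{mr}) equals
\be
\int dw\,W\vartheta'=2\int dw\,\vartheta-\int dt\int dw\,\vartheta(w)\,
\big[Y_-(t)\cos wt+Y_+(t)\sin wt\big]\, .
\ee
On the right, $a$ enters only through $Y$. For any integer $k$, integration by parts bounds the
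Fourier transform of $\vartheta$ by $Cr^ke^{-r\kappa(a_0-\delta)}(1+t)^{-k}$. Differentiating $l$
times at $a=a_0$, and using (\ref{poly}) with $k=l+3$, gives (\ref{bound}).

\paragraph{Differentiation of the asymptotic series.}
We have shown that all the derivatives of $f_0$ and of $e^{\kappa a}m$ are polynomially bounded. Let
$\Delta=O(a^{-k})$ be the remainder of a truncation of either series. Then $\ddot\Delta=O(a^\nu)$,
with $\nu$ independent of $k$. Taylor's formula with step $a^{-(k+\nu)/2}$ gives
$\dot\Delta=O(a^{(\nu-k)/2})$. Since $k$ is arbitrary, the series can be differentiated term by term.
The same argument then applies to the higher derivatives.

\begin{thebibliography}{99}
\bibitem{BGK} A.V. Belitsky, A.S. Gorsky, G.P. Korchemsky, {\sl Logarithmic scaling in gauge/string
correspondence}, hep-th/0601112.
\bibitem{FTT} S. Frolov, A. Tirziu, A.A. Tseytlin, {\sl Logarithmic corrections to higher twist
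scaling at strong coupling from AdS/CFT}, hep-th/0611269.
\bibitem{AM} L.F. Alday, J.M. Maldacena, {\sl Comments on operators with large spin},
arXiv:0708.0672.
\bibitem{FRS} L. Freyhult, A. Rej, M. Staudacher, {\sl A generalized scaling function for AdS/CFT},
arXiv:0712.2743.
\bibitem{BES} N. Beisert, B. Eden, M. Staudacher, {\sl Transcendentality and crossing},
hep-th/0610251.
\bibitem{BK} B. Basso, G.P. Korchemsky, {\sl Embedding nonlinear $O(6)$ sigma model into
${\cal N}=4$ super-Yang-Mills theory}, arXiv:0805.4194.
\bibitem{FGR1} D. Fioravanti, P. Grinza, M. Rossi, {\sl Strong coupling for planar ${\cal N}=4$ SYM:
an all-order result}, arXiv:0804.2893.
\bibitem{BF} F. Buccheri, D. Fioravanti, {\sl The integrable $O(6)$ model and the correspondence:
checks and predictions}, arXiv:0805.4410.
\bibitem{FGR} D. Fioravanti, P. Grinza, M. Rossi, {\sl The generalised scaling function: a systematic
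study}, arXiv:0808.1886.
\bibitem{Basso} B. Basso, {\sl Exciting the GKP string at any coupling}, arXiv:1010.5237.
\bibitem{DZ} N. Dorey, P. Zhao, {\sl Scattering of giant holes}, arXiv:1105.4596.
\bibitem{BR} B. Basso, A. Rej, {\sl Bethe Ans\"atze for GKP strings}, arXiv:1306.1741.
\bibitem{FPR} D. Fioravanti, S. Piscaglia, M. Rossi, {\sl On the scattering over the GKP vacuum},
arXiv:1306.2292.
\bibitem{IIKS} A.R. Its, A.G. Izergin, V.E. Korepin, N.A. Slavnov, {\sl Differential equations for
quantum correlation functions}, Int. J. Mod. Phys. {\bf B4} (1990) 1003.
\bibitem{TW} C.A. Tracy, H. Widom, {\sl Level spacing distributions and the Bessel kernel}, Commun.
Math. Phys. {\bf 161} (1994) 289.
\bibitem{BBK} Z. Bajnok, B. Boldis, G.P. Korchemsky, {\sl Exploring superconformal Yang-Mills theories
through matrix Bessel kernels}, arXiv:2412.08732.
\bibitem{BBP} Z. Bajnok, B. Boldis, D. le Plat, {\sl The full strong coupling expansion of the cusp
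anomalous dimension and the $O(6)$ mass gap}, arXiv:2603.17943.
\bibitem{BP} B. Boldis, D. le Plat, {\sl From Fredholm determinants to AdS/CFT observables: a
universal strong-coupling framework}, arXiv:2607.13140.
\bibitem{BKK} B. Basso, G.P. Korchemsky, J. Kotanski, {\sl Cusp anomalous dimension in maximally
supersymmetric Yang-Mills theory at strong coupling}, arXiv:0708.3933.
\bibitem{BBBKP} Z. Bajnok, J. Balog, B. Basso, G.P. Korchemsky, L. Palla, {\sl Scaling function in
AdS/CFT from the $O(6)$ sigma model}, arXiv:0809.4952.
\bibitem{BK2} B. Basso, G.P. Korchemsky, {\sl Nonperturbative scales in AdS/CFT}, arXiv:0901.4945.
\bibitem{Ris} Z. Ristivojevic, {\sl Method of difference-differential equations for some
Bethe-ansatz-solvable models}, Phys. Rev. {\bf A106} (2022) 062216.
\bibitem{BBV} Z. Bajnok, J. Balog, I. Vona, {\sl The full analytic trans-series in integrable field
theories}, arXiv:2212.09416 $\bullet$ {\sl The complete trans-series for conserved charges in
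integrable field theories}, arXiv:2501.16435.
\bibitem{TT} F.A. Smirnov, A.B. Zamolodchikov, {\sl On space of integrable quantum field theories},
arXiv:1608.05499 $\bullet$ A. Cavagli\`a, S. Negro, I.M. Sz\'ecs\'enyi, R. Tateo,
{\sl $T\bar T$-deformed 2D quantum field theories}, arXiv:1608.05534.
\bibitem{ZZ} K. Zarembo, S. Zieme, {\sl Fine structure of string spectrum in $AdS_5\times S^5$},
arXiv:1110.6146.
\bibitem{HN} P. Hasenfratz, F. Niedermayer, {\sl The exact mass gap of the $O(N)$ $\sigma$-model for
arbitrary $N\geq3$ in $d=2$}, Phys. Lett. {\bf B245} (1990) 529.
\bibitem{Landau} L.J. Landau, {\sl Bessel functions: monotonicity and bounds}, J. London Math. Soc.
{\bf 61} (2000) 197.
\end{thebibliography}
\end{document}
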